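\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\mot}{\mathfrak{h}}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\Kum}{\mathrm{Kum}^3}
\newcommand{\KKK}{\mathrm{K}3^{[3]}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\KS}{KS}

\title{\textbf{A short proof of the lattice characterization of hyper-Kummer sixfolds}}
\author{Claude}
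\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floccari and Fu computed the Hodge lattice of the hyper-Kummer sixfold attached to a manifold of $\Kum$-type, and used it to characterize these sixfolds up to bimeromorphism among manifolds of $\KKK$-type. We give a short proof of their theorem. Because the sixteen exceptional divisors meet pairwise, the second homology groups of the two manifolds fit into a four-term exact sequence. The whole lattice can be read off from this sequence, with no computation on a special example. We also give a short proof of their theorem on K3 surfaces with abelian Chow motive, and remove its congruence hypothesis: every projective hyper-Kummer K3 surface has an abelian Chow motive.
\end{abstract}

\section{Introduction}

The Kummer surface of a two-dimensional complex torus $A$ is the minimal resolution of $A/\pm1$. Its sixteen exceptional curves span a sublattice of the second cohomology whose saturation is the \emph{Kummer lattice} $L_{\Km}$, recalled in Appendix~\ref{app}. Nikulin \cite{Nik75} proved that this lattice detects the construction: a K3 surface is a Kummer surface exactly when $L_{\Km}$ embeds primitively in its N\'eron--Severi lattice.

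Floccari \cite{Flo24} found a counterpart of the construction in dimension six. Let $K$ be a hyper-K\"ahler manifold of $\Kum$-type. The automorphisms of $K$ which act trivially on $H^2(K,\ZZ)$ and fix a fourfold pointwise generate a group $G\cong(\ZZ/2\ZZ)^5$, and there is a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
 & \widetilde K \arrow[swap]{ld}{p'} \arrow{rd}{q'} & \\
K \arrow[swap]{rd}{q} \arrow[dashed]{rr}{r} && Y_K \arrow{ld}{p}\\
 & K/G &
\end{tikzcd}
\end{equation}
Here $q$ and $q'$ are quotients by $G$, while $p'$ blows up the locus where $G$ does not act freely and $p$ blows up the singular locus. The manifold $Y_K$ is of $\KKK$-type. Following Floccari and Fu \cite{FF26}, we call it the \emph{hyper-Kummer sixfold} of $K$.

\subsection{Results on the hyper-Kummer construction}

The paper \cite{FF26} studies many aspects of this construction. At its center is the analog of Nikulin's theory, which consists of the next two statements. Our purpose is to simplify their proof.

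We equip second cohomology groups with the Beauville--Bogomolov form, and write $M(2)$ for a lattice $M$ with its form doubled. The lattice $H^2(K,\ZZ)\simeq\UU^{\oplus3}\oplus\langle-8\rangle$ has a single overlattice of index $2$, denoted $\widehat H^2(K,\ZZ)\simeq\UU^{\oplus3}\oplus\langle-2\rangle$.

\begin{maintheorem}[Hodge lattice, {\cite[Theorem 1]{FF26}}]\label{thm:A}
Let $K$ be a manifold of $\Kum$-type.
\begin{enumerate}[label=(\roman*)]
\item The sixteen exceptional divisors of $p$ have mutually orthogonal classes of square $-2$. The saturation $L\subset H^2(Y_K,\ZZ)$ of their span is isometric to $L_{\Km}$.
\item The map $r_*=q'_*p'^*\colon H^2(K,\ZZ)\to H^2(Y_K,\ZZ)$ is an injective morphism of Hodge structures. It is divisible by $2^4$ and scales the form by $2^9$.
\item The map $r_*/2^4$ extends to a Hodge isometry from $\widehat H^2(K,\ZZ)(2)\simeq\UU(2)^{\oplus3}\oplus\langle-4\rangle$ onto the primitive sublattice $L^\perp$.
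\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Birational characterization, {\cite[Theorem 2]{FF26}}]\label{thm:B}
A manifold $Y$ of $\KKK$-type is bimeromorphic to $Y_K$ for some $K$ of $\Kum$-type if and only if $\NS(Y)$ contains a primitive copy of $L_{\Km}$ whose orthogonal complement in $H^2(Y,\ZZ)$ is isometric to $\UU(2)^{\oplus3}\oplus\langle-4\rangle$.
\end{maintheorem}

The only earlier proof of Theorem~\ref{thm:A} known to us is that of \cite{FF26}. It deforms $K$ to a generalized Kummer variety $K^3(A)$ and constructs an explicit map $K^3(A)\dashrightarrow\Km(A)^{[3]}$. It then follows seventeen divisors through the blow-ups, computes the degree on each, applies Schur's lemma to the monodromy of $H^2(A)$, and imports the classical description of $H^2(\Km(A),\ZZ)$.

We start from the same results of \cite{Flo24}, but replace all of these steps by the exact sequence
\[
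H_2(K,\ZZ)\longrightarrow H_2(Y_K,\ZZ)\longrightarrow\ZZ^{16}\longrightarrow G\longrightarrow0
\]
of Proposition~\ref{prop:sequence}. Its left half gives $L^\perp$, its right half gives $L$, and a comparison of discriminants gives the squares of the exceptional classes. The right half is the familiar link between coverings and even sets of nodes \cite{Nik75,Bea80}. For related uses of the free locus of a symplectic group action, see \cite{Men13,BGMM24}. What we add is exactness on the left, which holds because any two exceptional divisors meet.

Theorem~\ref{thm:B} is then deduced by the period argument of \cite{FF26}. The uniqueness of the lattice embedding that it needs is obtained there from Nikulin's general classification theorems. Here it comes from lifting transvections of $\FF_2^6$ to reflections (Lemma~\ref{lem:unique}).

\subsection{Application to algebraic cycles}

A projective K3 surface is \emph{hyper-Kummer} if its transcendental lattice is Hodge isometric to that of some $Y_K$. By Theorem~\ref{thm:A}, every such surface satisfies the hypothesis of our last result. Chow groups and Chow motives have rational coefficients throughout.

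\begin{maintheorem}[K3 surfaces with abelian Chow motives]\label{thm:C}
Let $S$ be a projective $\mathrm K3$ surface such that $H^2_{\tr}(S,\QQ)$ embeds isometrically in $\UU_\QQ^{\oplus3}\oplus\langle-1\rangle_\QQ$. Then the Kuga--Satake variety $\KS(S)$ is isogenous to a power of an abelian fourfold $B$ of Weil type with discriminant $1$, and the transcendental motive $\mot^2_{\tr}(S)$ is a direct summand of $\mot(B)$. Hence $\mot(S)$ belongs to the thick tensor subcategory generated by $\mot(\KS(S))$, and is finite dimensional in the sense of Kimura and O'Sullivan.
\end{maintheorem}

This contains \cite[Theorem 12]{FF26}, which assumes an embedding in the smaller space $\UU_\QQ^{\oplus2}\oplus\langle-1\rangle_\QQ\oplus\langle-b\rangle_\QQ$ with $b\equiv3\pmod4$. It also covers the Heisenberg-invariant quartics, a case left open in \cite{FF26} and settled by Gu \cite{Gu26} through a Franchetta property.

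The idea of using an abelian fourfold that maps to a $\KKK$-type variety is due to Floccari and Fu \cite{FF25,FF26}. They identify this variety birationally with a Hilbert cube, compute six kinds of correspondences, show that one of them is non-zero for very general $S$, and specialize. We use instead O'Grady's filtration and the positivity of one intersection number (Lemma~\ref{lem:positive}). This argument occupies Section~\ref{sec:motives} and is independent of the rest of the paper. The other theorems of \cite{FF26}, such as the McKay correspondence, are not treated here.

\section{The hyper-Kummer construction}

The following theorem, which underlies the definition of $Y_K$, lists all that we use about Diagram~\eqref{eq:diagram}.

\begin{theorem}[{\cite[Theorems 1.1 and 2.2, and \S4]{Flo24}}]\label{thm:Flo}
There is a subgroup of index $2$ in $G$ whose complement $\Sigma$ has the following properties.
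\begin{enumerate}[label=(\alph*)]
\item The locus where $G$ does not act freely is $W=\bigcup_{\sigma\in\Sigma}W_\sigma$, where $W_\sigma$ is a connected smooth fourfold fixed pointwise by $\sigma$. Any two of the $W_\sigma$ meet in a $\mathrm K3$ surface.
\item Near a point lying on exactly $j$ of the $W_\sigma$, the map $q$ is $(\CC^2)^j\times\CC^{6-2j}\to(\CC^2/\pm1)^j\times\CC^{6-2j}$, each of the corresponding involutions $\sigma$ acting by $-1$ on one factor $\CC^2$. The maps $p'$ and $p$ blow up the origin in each of the $j$ factors.
\item The manifold $Y_K$ is of $\KKK$-type, and Diagram~\eqref{eq:diagram} extends over every small deformation of $K$.
\end{enumerate}
\end{theorem}

Write $Y=Y_K$ and $E_\sigma=p^{-1}(q(W_\sigma))$. By (a) and (b), the $E_\sigma$ are smooth connected divisors, any two of them meet, and their union $E$ has normal crossings. Let $e_\sigma\in H^2(Y,\ZZ)$ be the class of $E_\sigma$.

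The lattices and the Fujiki relations of the two deformation types are as follows \cite{Bea83,Rap08}:
\begin{align*}
H&:=H^2(K,\ZZ)=\UU^{\oplus3}\oplus\ZZ\xi, & (\xi,\xi)&=-8, & \textstyle\int_Kx^6&=60\,(x,x)^3,\\
\Lambda&:=H^2(Y,\ZZ)=\Lambda_{\mathrm K3}\oplus\ZZ\delta, & (\delta,\delta)&=-4, & \textstyle\int_Yy^6&=15\,(y,y)^3.
\end{align*}
Here $\Lambda_{\mathrm K3}$ is even and unimodular of signature $(3,19)$. The two orthogonal decompositions are chosen independently of each other. Since $k\delta/4$ has square $-k^2/4$, which lies in $2\ZZ$ only when $4\mid k$, we can recover $\Lambda$ from its dual:
\begin{equation}\label{eq:even}
\Lambda=\{y\in\Lambda^\vee\mid(y,y)\in2\ZZ\}.
\end{equation}
We use the forms to identify $H_2(K,\ZZ)$ and $H_2(Y,\ZZ)$, modulo torsion, with the dual lattices $H^\vee\subset H_\QQ$ and $\Lambda^\vee\subset\Lambda_\QQ$.

\section{The cohomology lattice of $Y_K$}

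\subsection{An exact sequence}

Put $K^\circ=K\setminus W$ and $Y^\circ=Y\setminus E=K^\circ/G$. As $W$ has real codimension $4$, the space $K^\circ$ is simply connected and $H_2(K^\circ,\ZZ)=H_2(K,\ZZ)$. The map $K^\circ\to Y$ therefore induces a homomorphism $i\colon H_2(K,\ZZ)\to H_2(Y,\ZZ)$.

\begin{proposition}\label{prop:sequence}
The sequence
\begin{equation}\label{eq:sequence}
H_2(K,\ZZ)\xrightarrow{\ i\ }H_2(Y,\ZZ)\xrightarrow{\ c\,\mapsto\,(c\cdot e_\sigma)_\sigma\ }\ZZ^\Sigma\xrightarrow{\ n\,\mapsto\,\sum n_\sigma\sigma\ }G\longrightarrow0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
The universal cover of $Y^\circ$ is $K^\circ$, so $\pi_1(Y^\circ)=G$. By Theorem~\ref{thm:Flo}(b), a small loop around $E_\sigma$ represents $\sigma$. By Lefschetz duality, $H_2(Y,Y^\circ;\ZZ)=H^{10}(E,\ZZ)=\ZZ^\Sigma$, with a basis of small discs transverse to the $E_\sigma$. Since $Y$ is simply connected, the homology sequence of the pair $(Y,Y^\circ)$ is \eqref{eq:sequence} with $H_2(Y^\circ,\ZZ)$ as its first term. It remains to see that $H_2(Y^\circ,\ZZ)$ and $H_2(K^\circ,\ZZ)$ have the same image in $H_2(Y,\ZZ)$.

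Hopf's theorem and the commutativity of $G$ give an exact sequence
\[
H_2(K^\circ,\ZZ)\longrightarrow H_2(Y^\circ,\ZZ)\longrightarrow H_2(G,\ZZ)=\textstyle\bigwedge^2G\longrightarrow0,
\]
in which a torus $S^1\times S^1\to Y^\circ$ whose two circles represent $g$ and $h$ is sent to $g\wedge h$; see \cite[II.5 and V.6]{Bro82}. For $\sigma\neq\tau$ in $\Sigma$, take a small polydisc around a general point of $E_\sigma\cap E_\tau$, in which $E$ is given by $z_1z_2=0$. The torus
\[
\{|z_1|=|z_2|=\varepsilon,\ z_3=\dots=z_6=0\}\subset Y^\circ
\]
is sent to $\sigma\wedge\tau$. Since $\Sigma$ generates $G$, these tori generate $H_2(Y^\circ,\ZZ)$ modulo the image of $H_2(K^\circ,\ZZ)$. Each of them lies in a polydisc of $Y$, and so is zero in $H_2(Y,\ZZ)$.
\end{proof}

\subsection{Rational cohomology}

Set $\varphi=r_*/2^4\colon H_\QQ\to\Lambda_\QQ$. It is a morphism of Hodge structures, because $p'^*$ and $q'_*$ are. The scaling factor in the next lemma was found in \cite[Lemma 4.8]{Flo24}.

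\begin{lemma}\label{lem:rational}
The map $\varphi$ doubles the form, and there is an orthogonal decomposition
\[
\Lambda_\QQ=\varphi(H_\QQ)\oplus\bigoplus_{\sigma\in\Sigma}\QQ e_\sigma,
\]
where $(e_\sigma,e_\sigma)=-2m_\sigma$ for positive integers $m_\sigma$. The map $H^\vee\to\Lambda^\vee$ induced by $i$ is the restriction of $\varphi$.
\end{lemma}

\begin{proof}
Let $x\in H_\QQ$ and $y=\varphi(x)$. Since $x$ is $G$-invariant and $q'^*q'_*=\sum_{g\in G}g^*$, we have
\begin{equation}\label{eq:pull}
q'^*y=2\,p'^*x.
\end{equation}
Hence $2^5\int_Yy^6=2^6\int_Kx^6$, and the Fujiki relations give $(y,y)=2(x,x)$.

The invariant class $x$ is pulled back from $K/G$, and by \eqref{eq:pull} so is $y$. The images of $E_\sigma$ and of $E_\sigma\cap E_\tau$ in $K/G$ have dimensions $4$ and $2$, for $\sigma\neq\tau$. Therefore $\int_Yy^5e_\sigma=\int_Yy^4e_\sigma e_\tau=0$. By the polarized Fujiki relation, this says
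\[
15\,(y,y)^2(y,e_\sigma)=0,\qquad 3\,(y,y)^2(e_\sigma,e_\tau)+12\,(y,y)(y,e_\sigma)(y,e_\tau)=0.
\]
Non-isotropic vectors span $\varphi(H_\QQ)$, so the $e_\sigma$ are orthogonal to $\varphi(H_\QQ)$ and to each other. They are linearly independent by \eqref{eq:sequence}, as $G$ is finite. Thus they form a basis of $\varphi(H_\QQ)^\perp$, which is negative definite of dimension $16$ because $H$ has signature $(3,4)$. Their squares are even since $\Lambda$ is even.

Finally, let $c$ be a $2$-cycle in $K^\circ$. Then $(i(c),e_\sigma)=0$, and \eqref{eq:pull} gives $(i(c),\varphi(x))=2(c,x)=(\varphi(c),\varphi(x))$ for all $x$. So $i(c)=\varphi(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Lemma~\ref{lem:rational}, exactness of \eqref{eq:sequence} at $H_2(Y,\ZZ)$ gives
\begin{equation}\label{eq:dual}
\Lambda^\vee\cap\varphi(H_\QQ)=\varphi(H^\vee).
\end{equation}
An element of $H^\vee$ has the form $u+k\xi/8$ with $u\in\UU^{\oplus3}$ and $k\in\ZZ$, and its image under $\varphi$ has square $2(u,u)-k^2/4$. By \eqref{eq:even}, this image lies in $\Lambda$ exactly when $4\mid k$. Therefore
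\[
L^\perp=\Lambda\cap\varphi(H_\QQ)=\varphi\big(\UU^{\oplus3}\oplus\ZZ\tfrac{\xi}{2}\big)=\varphi\big(\widehat H^2(K,\ZZ)\big).
\]
As $r_*=2^4\varphi$ and $\varphi$ doubles the form, this proves (ii) and (iii).

A rational class $\sum a_\sigma e_\sigma$ is integral if and only if it takes integer values on $H_2(Y,\ZZ)$. By exactness of \eqref{eq:sequence} at $\ZZ^\Sigma$ and at $G$, this means that $\sigma\mapsto a_\sigma\bmod\ZZ$ extends to a homomorphism $G\to\QQ/\ZZ$. Now $\Sigma$ is an affine hyperplane of $G\cong\FF_2^5$ that misses the origin, so linear forms on $G$ restrict bijectively to affine functions on $\Sigma$. Hence
\begin{equation}\label{eq:L}
L=\Big\{\tfrac12\sum_{\sigma\in\Sigma}n_\sigma e_\sigma\ \Big|\ n_\sigma\in\ZZ,\ \ \sigma\mapsto n_\sigma\bmod2\text{ is affine}\Big\}.
\end{equation}
This is the definition of $L_{\Km}$, provided that all $m_\sigma$ equal $1$.

To see that they do, we compute the absolute discriminant $d$ of $L$ in two ways. The $e_\sigma$ span a sublattice of index $2^5$, so $d=2^{-10}\prod(2m_\sigma)=2^6\prod m_\sigma$. On the other hand, $L$ is primitive, so the orthogonal projection $\Lambda^\vee\to L^\vee$ is onto. Its kernel is $\varphi(H^\vee)$ by \eqref{eq:dual}. The absolute discriminants of $\Lambda^\vee$, $\varphi(H^\vee)$ and $L^\vee$ therefore satisfy
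\[
\frac14=\frac{2^7}{8}\cdot\frac1d.
\]
So $d=2^6$ and every $m_\sigma$ is $1$. This proves (i).\qed

\section{Birational characterization}

We use three standard facts. First, a bimeromorphic map of hyper-K\"ahler manifolds induces a Hodge isometry on $H^2(-,\ZZ)$ \cite[Lemma 2.6]{Huy99}. Second, two manifolds of $\KKK$-type with Hodge isometric $H^2(-,\ZZ)$ are bimeromorphic, by the Torelli theorem of Verbitsky and Markman \cite[Theorem 1.3 and \S9]{Mar11}. Third, the period map is surjective on each connected component of the moduli space of marked hyper-K\"ahler manifolds \cite[Theorem 8.1]{Huy99}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The condition is necessary by Theorem~\ref{thm:A} and the first fact.

Conversely, let $L'\subset\NS(Y)$ be a sublattice as in the statement, and fix any $K_0$ of $\Kum$-type. By Theorem~\ref{thm:A} and Lemma~\ref{lem:unique}, there is an isometry $\psi\colon H^2(Y,\ZZ)\to H^2(Y_{K_0},\ZZ)$ which carries $L'^\perp$ onto $\varphi(\widehat H^2(K_0,\ZZ))$. Since $H^{2,0}(Y)$ is orthogonal to $L'$, we have $\psi(H^{2,0}(Y))=\varphi(\ell)$ for a line $\ell\subset H^2(K_0,\CC)$. As $\varphi$ doubles the form, $\ell$ is a point of the period domain.

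By the third fact, we can deform $K_0$ to a manifold $K$ so that parallel transport takes $\ell$ to $H^{2,0}(K)$. By Theorem~\ref{thm:Flo}(c), $Y_{K_0}$ deforms along the same path to $Y_K$, and parallel transport commutes with $\varphi$. Composing $\psi$ with this transport gives an isometry $H^2(Y,\ZZ)\to H^2(Y_K,\ZZ)$ which sends $H^{2,0}(Y)$ to $\varphi(H^{2,0}(K))=H^{2,0}(Y_K)$. By the second fact, $Y$ and $Y_K$ are bimeromorphic.
\end{proof}

\section{K3 surfaces with abelian motives}\label{sec:motives}

\subsection{Symplectic fourfolds in moduli spaces of sheaves}

Let $S$ be a projective K3 surface with symplectic form $\omega$. By \cite{BV04}, all points on rational curves of $S$ have the same class $o\in\CH_0(S)$, and any product of two divisors is a multiple of $o$. By the theorem of Bogomolov and Mumford, also recalled in \cite{BV04}, there is an ample effective divisor $C\subset S$ whose components are rational.

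\begin{lemma}\label{lem:positive}
Let $V$ be a connected smooth projective fourfold, and let $f_1,f_2,f_3\colon V\to S$ be morphisms with $(f_1^*\omega+f_2^*\omega+f_3^*\omega)^2\neq0$. After renumbering the $f_j$, there is an irreducible surface $R\subset V$ such that $f_1(R)=S$ and the class $[f_2(v)]+[f_3(v)]\in\CH_0(S)$ is the same for all $v\in R$.
\end{lemma}

\begin{proof}
Expanding the square, we may assume that $f_1^*\omega\wedge f_2^*\omega\neq0$. Then $(f_1,f_2)\colon V\to S\times S$ is generically finite and surjective. If $f_3$ is constant, choose $R$ inside a fiber of $f_2$.

Otherwise, let $h_j$ be the pull-back by $f_j$ of a K\"ahler form in the class of $C$. The forms $h_j$ are semipositive. At a general point, $h_1+h_2$ is positive definite and $h_3\neq0$. Since $h_1^3=h_2^3=0$, we get
\[
0<\int_V(h_1+h_2)^3h_3=3\int_Vh_1^2h_2h_3+3\int_Vh_1h_2^2h_3.
\]
By symmetry we may assume that $\int_Vh_1^2h_2h_3>0$. Then $f_1^{-1}(x)\cap f_2^{-1}(C)\cap f_3^{-1}(C)$ is non-empty for every $x\in S$. So we can choose $R$ inside $f_2^{-1}(C)\cap f_3^{-1}(C)$, where $[f_2(v)]+[f_3(v)]=2o$.
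\end{proof}

Cutting families of zero-cycles with rational curves is a device familiar from \cite{Voi15}. The incidence variety in the next proof is of the kind used in \cite{OG13,SYZ20}.

\begin{proposition}\label{prop:summand}
Let $Z$ be a projective hyper-K\"ahler sixfold with symplectic form $\omega_Z$, birational to a smooth projective moduli space $M$ of stable sheaves on $S$. Let $B$ be a connected smooth projective fourfold with a rational map $\iota\colon B\dashrightarrow Z$ such that $(\iota^*\omega_Z)^2\neq0$. Then $\mot^2_{\tr}(S)$ is a direct summand of $\mot(B)$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be a quasi-universal sheaf on $M\times S$, of similitude $\rho$, and let $\Gamma_M=-\mathrm{ch}_2(\mathcal F)/\rho$. The form $\Gamma_M^*\omega$ is non-zero, since up to sign it is the image of $\omega$ under the Mukai isomorphism \cite{Yos01}. The cycle $\Gamma_M$ sends a point $F\in M$ to $c_2(F)-\frac12c_1(F)^2$. By \cite[Theorem 0.1]{SYZ20}, which extends \cite{OG13,Voi15}, if a sheaf $F$ on $S$ has $\dim\mathrm{Ext}^1(F,F)=2n$, then $c_2(F)$ is the sum of $n$ points and a multiple of $o$. Here $n=3$.

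Compose $\Gamma_M$ with the closures of the graphs of $Z\dashrightarrow M$ and of $\iota$. Since $\CH_0$ is a birational invariant, these two correspondences send the class of a point to the class of a point. We obtain $\Gamma\in\CH^2(B\times S)$ such that $(\Gamma^*\omega)^2\neq0$ and such that every $b\in B$ satisfies
\begin{equation}\label{eq:three}
\Gamma_*[b]=[x_1]+[x_2]+[x_3]+k\,o
\end{equation}
for some $x_1,x_2,x_3\in S$. The number $k\in\QQ$ is fixed by the degree.

The solutions of \eqref{eq:three} form a countable union of closed subvarieties of $B\times S^3$, so one of these dominates $B$. Cutting it by hyperplanes and resolving singularities, we find a connected smooth projective fourfold $V$, a generically finite morphism $g\colon V\to B$, and morphisms $f_j\colon V\to S$ with
\[
\Gamma_*[g(v)]=[f_1(v)]+[f_2(v)]+[f_3(v)]+k\,o\qquad\text{for all }v\in V.
\]
By Mumford's theorem \cite[Chapter 10]{Voi03}, a correspondence which sends all points to the same class kills holomorphic $2$-forms. Hence $\sum_jf_j^*\omega=g^*\Gamma^*\omega$, and this form has non-zero square.

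Take $R$ as in Lemma~\ref{lem:positive}, and put $\Theta=(f_1,g)_*[R]/\deg(f_1|_R)\in\CH_2(S\times B)$. There is a fixed zero-cycle $z$ with $(\Gamma\circ\Theta)_*[x]=[x]+z$ for general $x\in S$. By Bloch--Srinivas \cite{BS83}, $\Gamma\circ\Theta$ is then the sum of the diagonal, the cycle $S\times z$, and a cycle supported on $D\times S$ for a curve $D$. A cycle which fails to dominate one of the two factors induces zero on $\mot^2_{\tr}(S)$ \cite[\S7.4]{KMP07}. So the transposes of $\Gamma$ and $\Theta$ give morphisms $\mot^2_{\tr}(S)\to\mot(B)\to\mot^2_{\tr}(S)$ whose composite is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

A \emph{singular $\mathrm{OG}6$-variety} is a locally trivial deformation of O'Grady's singular symplectic sixfold. Its second cohomology lattice is $N=\UU^{\oplus3}\oplus\langle-2\rangle$. Every point of the period domain of $N$ is the period of such a variety \cite{BL21}, and the variety is projective if it has an integral $(1,1)$-class of positive square \cite{BL22}. We need the double cover of Mongardi, Rapagnetta and Sacc\`a in the following form, which is also an input of \cite{FF26}.

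\begin{theorem}[{\cite{MRS18}, \cite[Theorem 3.4 and 4.1--4.3]{FF25}}]\label{thm:MRS}
Let $X$ be a projective singular $\mathrm{OG}6$-variety.
\begin{enumerate}[label=(\alph*)]
\item The singular locus of $X$ is $B/\pm1$, where $B$ is an abelian fourfold of Weil type with discriminant $1$, and $\KS(X)$ is isogenous to $B^4$.
\item There are a projective manifold $Z$ of $\KKK$-type and a morphism $\pi\colon Z\to X$ which is an \'etale double cover over the smooth locus. The preimage $\Delta$ of $B/\pm1$ is the blow-up of $B/\pm1$ at its $256$ singular points.
\item $Z$ is birational to a smooth projective moduli space of stable sheaves on a projective $\mathrm K3$ surface $S'$, and $H^2_{\tr}(S',\QQ)$ is Hodge isometric to $H^2_{\tr}(X,\QQ)(2)$.
\end{enumerate}
\end{theorem}

Let $S$ be as in Theorem~\ref{thm:C}. Since $N(2)_\QQ\simeq\UU_\QQ^{\oplus3}\oplus\langle-1\rangle_\QQ$, there is a singular $\mathrm{OG}6$-variety $X$ with $H^2_{\tr}(X,\QQ)(2)$ Hodge isometric to $H^2_{\tr}(S,\QQ)$. It is projective, because $N$ has three positive directions and $H^2_{\tr}(S,\QQ)$ has two. Let $B$, $Z$ and $S'$ be as in Theorem~\ref{thm:MRS}.

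Away from the $256$ points, $\pi$ is finite, so there the covering involution is regular and has fixed locus $\Delta$. It preserves $\omega_Z$: the pull-back of the symplectic form of $X$ extends across $\Delta$, which has codimension $2$, and so is a non-zero multiple of $\omega_Z$. The fixed locus of a symplectic involution is symplectic. Hence $B\dashrightarrow\Delta\subset Z$ satisfies the hypothesis of Proposition~\ref{prop:summand}, and $\mot^2_{\tr}(S')$ is a direct summand of $\mot(B)$.

By Witt's theorem, $H^2(S,\QQ)$ and $H^2(S',\QQ)$ are Hodge isometric. Huybrechts \cite{Huy19} proved that this implies $\mot^2_{\tr}(S)\simeq\mot^2_{\tr}(S')$. Up to isogeny, a Kuga--Satake variety is unchanged when the form is rescaled, and is squared when a $(1,1)$-class is added; see \cite[\S2]{FF25}. So $\KS(S)$ is isogenous to a power of $\KS(X)$, and hence of $B$. Finally, $\mot(S)$ is the sum of $\mot^2_{\tr}(S)$ and powers of the Lefschetz motive, and motives of abelian varieties are finite dimensional \cite{Kim05}.\qed

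\appendix
\section{Lattices}\label{app}

Let $\Sigma$ be an affine space of dimension $4$ over $\FF_2$, and let $(e_\sigma)_{\sigma\in\Sigma}$ be orthogonal vectors of square $-2$. The Kummer lattice $L_{\Km}$ is defined by formula \eqref{eq:L}; see \cite{Nik75}. Its discriminant group has order $2^{16}/2^{10}=2^6$. It is killed by $2$, since $L_{\Km}^\vee\subset\bigoplus\frac12\ZZ e_\sigma$.

\begin{lemma}\label{lem:unique}
Let $N=\UU^{\oplus3}\oplus\langle-2\rangle$ and $T=N(2)$. Let $\Lambda$ and $\Lambda'$ be even overlattices of $L_{\Km}\oplus T$, of absolute discriminant $4$, in which both summands are primitive. Then $\Lambda'=(\mathrm{id}\oplus g)(\Lambda)$ for some isometry $g$ of $T$.
\end{lemma}

\begin{proof}
Put $A=L_{\Km}^\vee/L_{\Km}$. The group $\Lambda/(L_{\Km}\oplus T)$ is isotropic in $A\oplus T^\vee/T$, and injects into both factors by primitivity. Its order is $(2^6\cdot2^8/4)^{1/2}=|A|$. It is therefore the graph of an injection $\gamma\colon A\to T^\vee/T$ which changes the sign of the discriminant form. Likewise $\Lambda'$ gives an injection $\gamma'$.

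Both injections land in the $2$-torsion subgroup $P=\frac12T/T\cong N/2N$. On $P$, the discriminant form is the reduction modulo $2$ of
\[
Q(v)=\tfrac12(v,v)_N=x_1y_1+x_2y_2+x_3y_3-z^2.
\]
The radical of the associated bilinear form on $P$ is $\{0,w\}$, where $w$ is the last basis vector, and $Q(w)=1$ in $\FF_2$. The bilinear form of $A$ is non-degenerate, so $P=\gamma(A)\oplus\FF_2w=\gamma'(A)\oplus\FF_2w$. Hence $\gamma'=\bar g\circ\gamma$ for an isometry $\bar g$ of $(P,Q)$, and it suffices to lift $\bar g$ to $\mathrm O(N)=\mathrm O(T)$.

Since $Q(v+w)=Q(v)+1$ on $P$, an isometry of $(P,Q)$ is determined by its action on the symplectic space $P/\FF_2w$. The symplectic group is generated by transvections, so we only need to lift the transvection along a non-zero vector $\bar v\in P/\FF_2w$. By symmetry, assume that its coordinate $x_1$ is non-zero. Lift $\bar v$ to $v\in N$ with $x_1=1$, choose $z$ so that $Q(v)$ is odd, and change $y_1$ by an even integer so that $Q(v)=1$. The reflection $u\mapsto u-(u,v)_N\,v$ is an isometry of $N$ and induces the required transvection.
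\end{proof}

\end{document}
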